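\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}{Remark}

\newcommand\h{h_{\rm top}}
\newcommand\hs{H_{\rm sing}}
\newcommand\e{\epsilon}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\E{\mathbb E}
\newcommand\A{\mathcal A}
\newcommand\W{\mathcal W}
\newcommand\1{\mathbf 1}

\begin{document}

\title{Entropy in the Zhang model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kruglikov and Rypdal that the Zhang model on $N$ sites has topological entropy $\log N$ for generic parameters $(E_c,\e)$. The proof works for all lattice sizes and dimensions, and the genericity is explicit: it suffices that $E_c\notin\Q(\e)$. Hyperbolicity and the formula for the metric entropy are obtained on the way.
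\end{abstract}

\section*{Introduction}

Zhang's model \cite{Z} is a version of the Bak--Tang--Wiesenfeld sandpile \cite{BTW} with continuous energies. Energy is dropped on a lattice of $N$ sites, and a site whose energy exceeds $E_c$ gives away the fraction $1-\e$ of it. Blanchard, Cessac and Kr\"uger \cite{BCK} wrote the model as a piecewise affine skew product $F$ over the shift on $N$ symbols.

The shift produces entropy $\log N$ and the relaxation contracts, so one expects $\h(F)=\log N$. Contraction alone does not imply this, since a discontinuous piecewise affine contraction can have positive entropy \cite{KR1}. The main entropy theorem of Kruglikov and Rypdal \cite[Theorem 19]{KR} states that the equality holds for generic $(E_c,\e)$. We prove it for every $\e\in[0,1)$ and every $E_c$ outside the countable field $\Q(\e)$.

\subsection{Discussion of the proof}

The argument of \cite{KR} has three parts. Contraction is obtained by following the non-zero entries of matrix products. An extension of Buzzi's theorem \cite{B1} then bounds the excess entropy by the growth rate of the multiplicity of singularities. Finally, this growth is excluded by transversality. The last part is carried out for generic perturbations of the model, and for the model itself it is written out for $N=2$.

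The closest later result we know is due to Gaiv\~ao and Pires \cite{GP}. In proving asymptotic periodicity, they show that the multiplicity entropy of a piecewise affine contraction with injective branches vanishes for almost all independent translations of the singular hyperplanes. In the Zhang model all hyperplanes move with the single parameter $E_c$, and the branches need be neither injective nor strictly contracting.

We do not estimate multiplicities. By contraction, the past avalanches determine the present configuration. This configuration and the excited site determine the next avalanche, unless some energy is exactly $E_c$. To rule out recurrent ties we apply to the orbit a $\Q(\e)$-linear functional sending $1$ to $0$ and $E_c$ to $1$. It erases the excitations, so the image of the orbit tends to zero, whereas each tie keeps it at distance at least $1$ from zero. Apart from elementary properties of entropy, we use only Poincar\'e recurrence and the variational principle for subshifts.

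Several ingredients are borrowed. Linear functionals of this kind are the classical device in Dehn's dissection theorems \cite{De}. The Green function is a standard tool for sandpiles since Dhar \cite{Dh}. The idea of deriving contraction from the toppling of all sites is in \cite{BCK}. Ghost orbits appear in \cite{LU}, and for interval maps the absence of connections between discontinuities plays a role similar to that of our Lemma \ref{ties}, see \cite{Pi}.

\subsection{Structure of the paper}

Section \ref{s1} describes the model and proves contraction \cite[Theorem 5]{KR}. Section \ref{s2} introduces the coding. The main result, Theorem \ref{main}, is proved in \S\ref{s41} and depends only on these two sections.

The remaining parts are supplements. Section \ref{s3} recovers the formula for the metric entropy \cite[Theorem 13]{KR}, \S\ref{s42} treats the perturbed models of \cite{KR}, and Appendix \ref{app} gives a uniform version of the asymptotic statement \cite[Theorem 18]{KR}. No result of \cite{KR} is used in the proofs.

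\section{Basic properties of the model}\label{s1}

\subsection{Relaxation}

Let $\Lambda=\{1,\dots,L\}^d$ and $N=L^d$, and fix $E_c>0$ and $\e\in[0,1)$. Put $P_{jk}=1/2d$ if $j,k\in\Lambda$ are nearest neighbors, and $P_{jk}=0$ otherwise. For $C\subset\Lambda$ let $D_C$ be the projection of $\R^N$ onto the coordinates in $C$, and let
$$
S_C=I-(1-\e)(I-P)D_C .
$$
Under $S_C$ the sites of $C$ \emph{topple}: each keeps the fraction $\e$ of its energy and sends the fraction $(1-\e)/2d$ to every neighbor. The entries of $S_C$ are non-negative elements of $\Q(\e)$, and its column sums are at most $1$. The relaxation map on $\R^N_{\ge0}$ is
$$
f(x)=S_{C(x)}x,\qquad C(x)=\{j\mid x_j>E_c\},
$$
and the stable configurations form the cube $M=[0,E_c]^N$.

The matrix $P$ describes the simple random walk killed on leaving $\Lambda$. Since $\Lambda$ is finite and connected, the Green function $G=\sum_{k\ge0}P^k=(I-P)^{-1}$ is finite, symmetric and has positive entries. Put
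$$
\beta=\min_{j,k}G_{jk},\qquad g_k=\sum_jG_{jk},\qquad \gamma=\max_kg_k,\qquad \|v\|_g=\sum_kg_k|v_k| .
$$
Then $\|v\|_1\le\|v\|_g\le\gamma\|v\|_1$. The definition of $S_C$ gives
\begin{equation}\label{green}
GS_Cv=Gv-(1-\e)D_Cv,
\end{equation}
and summing the coordinates we get
\begin{equation}\label{loss}
\|S_Cv\|_g=\|v\|_g-(1-\e)\sum_{j\in C}v_j\qquad\text{for }v\ge0 .
\end{equation}

\subsection{Return maps}

An excitation adds a basis vector $e_i$ to $x\in M$. Then $f$ is iterated until the configuration is stable, and the result is denoted by $F_i(x)$. An excitation raises $\|x\|_g$ by at most $\gamma$, and by (\ref{loss}) each toppling lowers it by at least $(1-\e)E_c$. Hence $n$ successive excitations cause at most
\begin{equation}\label{size}
\frac{\gamma\,(NE_c+n)}{(1-\e)E_c}
\end{equation}
topplings. In particular $F_i$ is defined on all of $M$. The Zhang model is the map
$$
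F({\bf t},x)=(\sigma{\bf t},F_{t_0}(x))\quad\text{on}\quad \hat M=\Sigma_N^+\times M,
$$
where $\sigma$ is the shift on the space $\Sigma_N^+$ of sequences ${\bf t}=t_0t_1\dots$ of sites.

An \emph{avalanche} $a=(i;C_1,\dots,C_\tau)$, $\tau\ge0$, records the excited site $t(a)=i$ and the successive non-empty sets of toppling sites. By (\ref{size}) the set $\A$ of avalanches that occur is finite. Let $M_a$ be the set of $x\in M$ at which exciting $i$ produces $a$. For each $i$ the sets $M_a$ with $t(a)=i$ partition $M$, and on $M_a$ the map $F_i$ agrees with the affine map
$$
F_a:\R^N\to\R^N,\qquad F_a(x)=L_a(x+e_i),\qquad L_a=S_{C_\tau}\cdots S_{C_1}.
$$

The set $M_a$ is cut out of $M$ by finitely many \emph{conditions}, one for each $j\in\Lambda$ and $0\le k\le\tau$. If $\ell$ is the $j$-th row of $S_{C_k}\cdots S_{C_1}$ (of $I$ when $k=0$) and $C_{\tau+1}=\emptyset$, the condition reads
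$$
\ell(x+e_i)>E_c\ \text{ if }j\in C_{k+1},\qquad \ell(x+e_i)\le E_c\ \text{ otherwise.}
$$
The coefficients of $\ell$ lie in $\Q(\e)\cap[0,1]$. We call $\{x\mid\ell(x+e_i)=E_c\}$ a \emph{wall}, and denote by $\W$ the union of the walls of all avalanches. Since $M$ is closed,
\begin{equation}\label{closure}
\overline{M_a}\setminus\W\subset M_a .
\end{equation}

\subsection{Contraction}

A word $w=a_0\dots a_{n-1}$ over $\A$ is \emph{admissible} if some orbit follows it, that is, if there are points $z_0,\dots,z_n\in M$ with $z_k\in M_{a_k}$ and $z_{k+1}=F_{a_k}(z_k)$ for $k<n$. Subwords of an admissible word are admissible. We write $L_w=L_{a_{n-1}}\cdots L_{a_0}$.

\begin{theorem}\label{contr}
Let $T=\lfloor\gamma E_c/\beta\rfloor+1$ and $\lambda=1-(1-\e)/\gamma<1$. Every admissible word $w$ of length $n$ satisfies
$$
\|L_w\|_1\le\min\{1,\ \gamma\lambda^{\lfloor n/T\rfloor}\}.
$$
\end{theorem}

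\begin{proof}
The column sums give $\|S_C\|_1\le1$, and (\ref{loss}) gives $\|S_C\|_g\le1$. So it suffices to show that $\|L_w\|_g\le\lambda$ when $n=T$.

First, every site $j$ topples in $w$. Otherwise, along an orbit following $w$, the quantity $(Gz)_j$ is unchanged by relaxation, by (\ref{green}), and grows by at least $\beta$ at each excitation. This is impossible, because $0\le(Gz)_j\le\gamma E_c<T\beta$ on $M$.

Now apply the factors $S_C$ of $L_w$ one by one to $e_j$. The $j$-th coordinate does not decrease until the first factor with $j\in C$. By (\ref{loss}) that factor lowers the norm by at least $1-\e$, and no factor raises it. Thus
$$
\|L_we_j\|_g\le g_j-(1-\e)\le\lambda\|e_j\|_g
$$
for every $j$, and the triangle inequality gives $\|L_w\|_g\le\lambda$.
\end{proof}

\section{Symbolic coding}\label{s2}

\subsection{Growth of the number of itineraries}

Give $\hat M$ the metric $\max\{2^{-k},\|x-x'\|_1\}$, where $k$ is the first index with $t_k\ne t_k'$. As in \cite{KR}, $\h(F)$ is defined by $(n,\delta)$-spanning sets, and the singularity entropy is $\hs(F)=\lim\frac1n\log p_n$, where $p_n$ is the number of admissible words of length $n$.

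A sequence in $\A$ is called admissible if all its finite blocks are. An \emph{admissible process} is a stationary process $(a_n)_{n\in\Z}$ that is almost surely admissible. We write $t_n=t(a_n)$ and $a_{<n}=(a_k)_{k<n}$.

\begin{lem}\label{var}
We have
$$
\log N\le\h(F)\le\hs(F)=\sup H(a_0\mid a_{<0}),
$$
where the supremum is over all admissible processes.
\end{lem}

\begin{proof}
Points with different $t_0\dots t_{n-1}$ move to distance at least $1$ within $n$ steps, which gives the first inequality.

For the second, choose $k$ with $2^{-k}<\delta$ and cut $M$ into $m$ pieces of diameter less than $\delta$. Since $\|L_a\|_1\le1$, two orbits that start in one piece and follow the same word of length $n+k$ stay $\delta$-close for $n$ steps. So there is an $(n,\delta)$-spanning set with at most $m\,p_{n+k}$ points.

The one-sided admissible sequences form a subshift. Every admissible word extends to such a sequence, by continuing the orbit, so the subshift has topological entropy $\hs(F)$. By the variational principle \cite[Theorem 8.6]{W}, this is the supremum of the entropies of its invariant probability measures. These measures are exactly the one-sided laws of admissible processes, and the entropy of a process is $H(a_0\mid a_{<0})$.
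\end{proof}

\subsection{Ghost orbits}

A two-sided admissible sequence need not be the itinerary of an orbit of $F$. We attach to it the \emph{ghost orbit}
$$
x_n=\sum_{m\ge1}L_{a_{n-1}}\cdots L_{a_{n-m}}e_{t_{n-m}},\qquad n\in\Z .
$$
The series converges uniformly by Theorem \ref{contr}. So $x_n$ is a continuous function of $a_{<n}$, the same function for every $n$, and $x_{n+1}=F_{a_n}(x_n)$.

\begin{lem}\label{ghost}
For every two-sided admissible sequence, $x_n\in\overline{M_{a_n}}$. If an admissible process has $x_0\in M_{a_0}$ almost surely, then
$$
H(a_0\mid a_{<0})=H(t_0\mid a_{<0})\le\log N .
$$
\end{lem}

\begin{proof}
Let $z_{n-m},\dots,z_{n+1}$ be an orbit following $a_{n-m}\dots a_n$. Its point $z_n\in M_{a_n}$ is the $m$-th partial sum of the series plus $L_{a_{n-1}}\cdots L_{a_{n-m}}z_{n-m}$. By Theorem \ref{contr}, these points tend to $x_n$ as $m\to\infty$.

If $x_0\in M_{a_0}$, then $a_0$ is the avalanche produced by exciting $t_0$ at $x_0$. So, given $a_{<0}$, the variables $a_0$ and $t_0$ determine each other, and $t_0$ takes at most $N$ values.
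\end{proof}

\section{Metric properties}\label{s3}

The next statement holds for all parameters.

\begin{theorem}\label{metric}
If $\mu$ is an $F$-invariant Borel probability measure and $\mu^u$ is its projection to $\Sigma_N^+$, then $h_\mu(F)=h_{\mu^u}(\sigma)$.
\end{theorem}

\begin{proof}
The natural extension of $(F,\mu)$ has the same entropy. It consists of two-sided orbits, with configurations $z_n\in M_{a_n}$ and an admissible process of avalanches $(a_n)$. By the first paragraph of the previous proof, $z_n=x_n$. So the process generates the extension, and Lemma \ref{ghost} gives
$$
h_\mu(F)=H(a_0\mid a_{<0})=H(t_0\mid a_{<0})\le H(t_0\mid t_{<0})=h_{\mu^u}(\sigma).
$$
The opposite inequality holds because $\sigma$ is a factor of $F$.
\end{proof}

\section{Topological entropy}\label{s4}

\subsection{Evaluation for generic parameters}\label{s41}

The parameters enter only through the following lemma.

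\begin{lem}\label{ties}
If $E_c\notin\Q(\e)$, then every ghost orbit has $x_n\in\W$ for only finitely many $n\ge0$.
\end{lem}

\begin{proof}
Let $V\subset\R$ be the span over $\Q(\e)$ of $1$, $E_c$ and the coordinates of $x_0$. It contains the coordinates of all $x_n$ with $n\ge0$. Since $1$ and $E_c$ are linearly independent, there is a $\Q(\e)$-linear map $\varphi:V\to\R$ with
$$
\varphi(1)=0,\qquad\varphi(E_c)=1 .
$$
Apply $\varphi$ to each coordinate and put $y_n=\varphi(x_n)\in\R^N$. The matrices $L_a$ have entries in $\Q(\e)$, so the relation $x_{n+1}=L_{a_n}(x_n+e_{t_n})$ becomes $y_{n+1}=L_{a_n}y_n$. By Theorem \ref{contr}, $y_n\to0$.

If $x_n$ lies on a wall, then $\ell(x_n+e_i)=E_c$, and applying $\varphi$ gives $\ell(y_n)=1$. The coefficients of $\ell$ lie in $[0,1]$, so $\|y_n\|_1\ge1$. This happens only finitely often.
\end{proof}

\begin{theorem}\label{main}
For all $d$ and $L$, all $\e\in[0,1)$ and all positive $E_c\notin\Q(\e)$,
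$$
\h(F)=\hs(F)=\log N .
$$
In particular this holds outside a set of parameters $(E_c,\e)$ that has Lebesgue measure zero and is of first Baire category.
\end{theorem}

\begin{proof}
Take any admissible process. By the Poincar\'e recurrence theorem, almost every sequence with $x_0\in\W$ has $x_n\in\W$ for infinitely many $n\ge0$. By Lemma \ref{ties} there are no such sequences, so $x_0\notin\W$ almost surely. Since $x_0\in\overline{M_{a_0}}$, (\ref{closure}) gives $x_0\in M_{a_0}$ almost surely. Thus $H(a_0\mid a_{<0})\le\log N$ by Lemma \ref{ghost}, and Lemma \ref{var} gives the equalities.

The excluded parameters lie on the countably many curves $E_c=R(\e)$, where $R$ is a rational function with rational coefficients.
\end{proof}

\begin{rk}
For rational $\e$, including Zhang's original value $\e=0$, the theorem covers every irrational $E_c$. The entropy is also unchanged if the orbits meeting $\W$ are discarded, as is sometimes done for maps with singularities. Indeed, when $E_c\notin\Q(\e)$ no orbit of a rational point of $M$ meets $\W$, so the lower bound $\log N$ survives.
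\end{rk}

\subsection{Nearly Zhang models}\label{s42}

Kruglikov and Rypdal also consider perturbed systems $\tilde F$. The domains $M_a$ are kept, and $F_a$ is replaced by a nearby affine map $x\mapsto\tilde L_ax+\tilde b_a$ that sends $M_a$ into $M$. Let $\mathbb K$ be the field generated by $\e$, $E_c$ and the entries of all $\tilde L_a$.

\begin{prop}
Fix any $(E_c,\e)$. If the perturbation is small enough, and $1$ and the coordinates of all $\tilde b_a$ are linearly independent over $\mathbb K$, then $\h(\tilde F)=\log N$.
\end{prop}

For fixed $\tilde L_a$, the hypothesis excludes only countably many hyperplanes in the space of the $\tilde b_a$.

\begin{proof}
For a small perturbation, $(Gz)_j$ still grows by at least $\beta/2$ in each avalanche in which $j$ does not topple. So every site topples in every word $w$ of length $2T$ admissible for $\tilde F$. As before $\|L_w\|_g\le\lambda$, and by continuity $\|\tilde L_w\|_g\le(1+\lambda)/2$. Hence admissible products are bounded and decay exponentially, which is all that Section \ref{s2} needs.

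In Lemma \ref{ties} take a $\mathbb K$-linear $\varphi$ with $\varphi(1)=0$ and $\varphi(\tilde b_a)=\1-\tilde L_a\1$, where $\1=(1,\dots,1)$. Then $y_{n+1}-\1=\tilde L_{a_n}(y_n-\1)$, so $y_n\to\1$. On a wall we now have $\ell(y_n)=0$, while $\ell(\1)>0$ for each of the finitely many non-empty walls. So the lemma holds, and the proof of Theorem \ref{main} applies.
\end{proof}

\section{Conclusion}

For $E_c\notin\Q(\e)$ the past of the system and the next excited site almost surely determine the next avalanche, and so all the entropy comes from the driving. Some restriction is needed in Lemma \ref{ties}: for $N=2$ and $E_c=(1+\e)/(1-\e)$ the attractor lies in the singular set \cite[Example A]{KR}. We do not decide whether $\h(F)=\log N$ for all parameters, as suggested in \cite{KR}. The results of that paper on dimension and on the thermodynamic limit are not considered here.

\appendix

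\section{Entropy for large critical energy}\label{app}

Here $E_c$ may belong to $\Q(\e)$. The following statement contains both limits of \cite[Theorem 18]{KR}, since $E_c\to\infty$ in each of them. The second case of the proof adapts the iterated directions of \cite{B2} and the idea of bounding entropy by angular expansion \cite{KR2}.

\begin{theorem}
For a fixed lattice, $\h(F)$ and $\hs(F)$ tend to $\log N$ as $E_c\to\infty$, uniformly in $\e\in[0,1)$.
\end{theorem}

\begin{proof}
Take an admissible process, and let $s(a)=\sum_k|C_k|$ be the size of the avalanche $a$. By (\ref{size}) and stationarity,
$$
\E s(a_0)\le\frac{\gamma}{(1-\e)E_c}.
$$
Suppose that weights $q(a)\ge0$ depend measurably on $a_{<0}$, and that $\sum_{t(a)=i}q(a)\le1$ for each $i$. By Gibbs' inequality,
\begin{equation}\label{gibbs}
H(a_0\mid a_{<0})\le\log N+H(a_0\mid t_0,a_{<0})\le\log N+\E[-\log q(a_0)].
\end{equation}
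By Lemma \ref{var} it suffices to make the last term uniformly small.

\medskip\noindent
\emph{Case $\e\le3/4$.} Let $\kappa=4\gamma/E_c<1$. An avalanche with a given excited site is determined by the list of its topplings, with a mark at the start of each $C_k$. So at most $(2N)^s$ of them have size $s$, and we can take $q(a)=(1-\kappa)(\kappa/2N)^{s(a)}$. The last term of (\ref{gibbs}) is then at most $-\log(1-\kappa)+\kappa\log(2N/\kappa)$, which tends to $0$.

\medskip\noindent
\emph{Case $\e>3/4$.} In the Euclidean norm $\|S_C-I\|\le2(1-\e)$. So $L_a$ is invertible and $\|L_a\|\,\|L_a^{-1}\|\le r^{s(a)}$, where $r=(3-2\e)/(2\e-1)\le1+8(1-\e)$. For a closed convex cone $K$, let $\omega(K)>0$ be the volume, taken in the span of $K$, of its intersection with the unit ball $B$. Applying $L_a^{\pm1}$ changes $\omega$ by a factor at most $r^{Ns(a)}$.

A condition of $a_k$ whose wall contains $x_k$ gives an inequality $\ell(v)>0$ or $\ell(v)\le0$ for the displacement $v$ from $x_k$. We call it a \emph{tie} at time $k$. Let $\Gamma_n$ consist of the ties of all times $k<n$, carried to time $n$ by $L_{a_{n-1}}\cdots L_{a_k}$. It depends only on $a_{<n}$. Every finite part of $\Gamma_n$ has a solution, namely $z_n-x_n$ for an orbit $z$ following a long enough block of the past.

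Put $V_n^0=0$. Let $K_n^j$ be the cone defined by the non-strict versions of those inequalities of $\Gamma_n$ whose functionals vanish on $V_n^{j-1}$, and let $V_n^j\supset V_n^{j-1}$ be its span. These objects are measurable functions of $a_{<n}$, and the chain stabilizes: $V_n^{N+1}=V_n^N$. We need two facts.

(i) \emph{Almost surely $L_{a_0}^{-1}K_1^j\subset K_0^j$ and $L_{a_0}^{-1}V_1^j=V_0^j$.} The equality for $j-1$ gives the inclusion for $j$, because $\Gamma_1$ is obtained from $\Gamma_0$ by adding the ties at time $0$ and transporting. The equality for $j$ follows, since $\dim V_1^j$ and $\dim V_0^j$ have the same law.

(ii) \emph{No strict inequality of $\Gamma_n$ has a functional vanishing on $V_n^N$.} Otherwise every finite set of inequalities whose functionals vanish on $V_n^N$, with this one added, has a solution of norm one orthogonal to $V_n^N$. By compactness $K_n^{N+1}\not\subset V_n^N$, a contradiction.

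Now choose $v^1,\dots,v^N$ independently, with $v^j$ uniform in $K_0^j\cap B$. Let $q(a)$ be the probability that $x_0+\sum_j\delta^jv^j$ satisfies the conditions of $a$ for all small $\delta>0$. Different avalanches with the same excited site have incompatible conditions, so these weights are allowed in (\ref{gibbs}).

If $v^j\in L_{a_0}^{-1}K_1^j$ for all $j$, then the conditions of $a_0$ hold almost surely. Those that are not ties hold by continuity. For a tie $\ell$, take the first $j$ such that $\ell$ does not vanish on $V_0^j$. Then $\ell(v^j)$ is almost surely non-zero and has the required sign. If there is no such $j$, the tie is non-strict by (i) and (ii), and holds with equality. With $\psi_n=\sum_{j=1}^N\log\omega(K_n^j)$ we obtain
$$
0\le-\log q(a_0)\le\sum_{j=1}^N\log\frac{\omega(K_0^j)}{\omega(L_{a_0}^{-1}K_1^j)}\le N^2s(a_0)\log r+\psi_0-\psi_1 .
$$
In particular $\psi_0-\psi_1$ is bounded below. Truncating $\psi_0$ and $\psi_1$ at $\pm R$ gives differences of mean zero with a common lower bound, so $\E(\psi_0-\psi_1)\le0$ by Fatou's lemma. The last term of (\ref{gibbs}) is therefore at most
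$$
N^2\log r\cdot\E s(a_0)\le 8N^2\gamma/E_c ,
$$
which tends to $0$.
\end{proof}

\begin{thebibliography}{BCK}

\bibitem[BTW]{BTW} P. Bak, C. Tang, K. Wiesenfeld, \emph{Self-organized criticality: an explanation of the $1/f$ noise}, Phys. Rev. Lett. {\bf 59} (1987), 381--384.

\bibitem[BCK]{BCK} Ph. Blanchard, B. Cessac, T. Kr\"uger, \emph{What can one learn about self-organized criticality from dynamical systems theory?}, J. Stat. Phys. {\bf 98} (2000); arXiv:cond-mat/9912081.

\bibitem[B1]{B1} J. Buzzi, \emph{Intrinsic ergodicity of affine maps in $[0,1]^d$}, Monatsh. Math. {\bf 124} (1997), 97--118.

\bibitem[B2]{B2} J. Buzzi, \emph{Piecewise isometries have zero topological entropy}, Ergodic Theory Dynam. Systems {\bf 21} (2001), 1371--1377.

\bibitem[De]{De} M. Dehn, \emph{\"Uber Zerlegung von Rechtecken in Rechtecke}, Math. Ann. {\bf 57} (1903), 314--332.

\bibitem[Dh]{Dh} D. Dhar, \emph{Self-organized critical state of sandpile automaton models}, Phys. Rev. Lett. {\bf 64} (1990), 1613--1616.

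\bibitem[GP]{GP} J. P. Gaiv\~ao, B. Pires, \emph{Multi-dimensional piecewise contractions are asymptotically periodic}, arXiv:2405.08444.

\bibitem[KR]{KR} B. Kruglikov, M. Rypdal, \emph{Dynamics and entropy in the Zhang model of Self-Organized Criticality}, arXiv:math/0411590. Theorem numbers refer to the arXiv text.

\bibitem[KR1]{KR1} B. Kruglikov, M. Rypdal, \emph{A piece-wise affine contracting map with positive entropy}, arXiv:math/0504187.

\bibitem[KR2]{KR2} B. Kruglikov, M. Rypdal, \emph{Entropy via multiplicity}, arXiv:math/0505019.

\bibitem[LU]{LU} R. Lima, E. Ugalde, \emph{Dynamical complexity of discrete time regulatory networks}, arXiv:math/0509141.

\bibitem[Pi]{Pi} B. Pires, \emph{Invariant measures for piecewise continuous maps}, arXiv:1603.02542.

\bibitem[W]{W} P. Walters, \emph{An Introduction to Ergodic Theory}, Graduate Texts in Mathematics {\bf 79}, Springer, 1982.

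\bibitem[Z]{Z} Y.-C. Zhang, \emph{Scaling theory of self-organized criticality}, Phys. Rev. Lett. {\bf 63} (1989), 470--473.

\end{thebibliography}

\end{document}
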